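# Parallel composition of hybrid systems with a clock

Claude

*Autonomous unpublished manuscript*

**Abstract.** The directed hybrid systems of Culbertson, Gustafson, Koditschek and Stiller reach their goals along Conley chains, which need not be executions. Working with event maps, we prove that a system is directed exactly when arbitrarily weak coupling to a quasiperiodic clock can send almost every execution to the goal. We then show that such coupling also controls the long-term behavior. Every smooth self-map of a closed manifold, in any dimension, admits a $C^\infty$-small coupling to a clock with finitely many ergodic physical measures, whose basins cover almost every point. Each measure lives on an attracting copy of the clock or has a positive Lyapunov exponent. In particular, an arbitrarily small smooth forcing with two frequencies gives any smooth flow the finiteness of physical measures conjectured by Palis. For maps, the construction is real-analytic if more frequencies are allowed.

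## 1. Introduction

We ask how much order a very small, smooth, open-loop signal can impose on a dynamical system about which nothing is assumed.

### 1.1. Motivation

A robot behavior is usually considered correct if it reaches its goal from almost every initial state. This property is lost under sequential composition, since one behavior may deliver every state to the exceptional set of the next. For this reason, [CGKS] builds its calculus on *directed* systems, in which the goal is reached by chains with arbitrarily small jumps. The associated Conley theory is developed in [KGK]. Two questions remain before this calculus describes physical behavior. Can a small perturbation turn the chains into executions from almost every state? And can it leave only finitely many observable steady behaviors, to serve as symbols in a specification?

Both questions are classical for smooth maps. Bonatti and Crovisier [BC] realize chains by orbits for $C^1$-generic diffeomorphisms, and obtain convergence from a residual set of states. Palis [P] conjectured that every system can be approximated by one with finitely many attractors, whose physical measures describe almost every orbit. In high regularity there are serious obstacles. Infinitely many sinks can be locally generic [N], and even typical in generic families [B, BB].

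Finiteness is known when the system is driven by nondegenerate independent noise [A, BNNT], and for mostly contracting random maps [BM]. These results use fresh randomness forever. Dolgopyat, Fayad and Okunev [DFO] study the periodic repetition of one random word of surface maps. Under expansion on average, its stochastic behavior persists for a long but finite time.

### 1.2. Contributions

We replace the noise by a *clock*: a counter modulo $P$ together with one rotating phase. It is deterministic, has zero entropy, and never reads the state. The coupling is $C^\infty$-small in both the state and the phase.

Our main result, Theorem 5.2, says that every smooth map has such a coupling with finitely many ergodic physical measures, whose basins cover almost every point. It assumes no hyperbolicity, dissipation or invertibility. Each measure is either carried by a copy of the clock, embedded as an attracting template, or has a positive Lyapunov exponent. With 21 phases, the coupled system is real-analytic whenever the original one is. For flows, the clock is a linear flow on a two-torus (Corollary 5.3). We know of no earlier finiteness theorem for arbitrary systems under smooth quasiperiodic forcing.

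Theorem 5.1 answers the first question and allows discontinuous resets. Directedness is equivalent to almost sure arrival under arbitrarily weak coupling. The distribution of initial states may be any prescribed measure, including the singular ones produced by sequential composition.

These results do not prove Palis' conjecture for the unforced system. The clock enlarges the state space, and its period depends on the size of the perturbation.

The main difficulty is smoothness. A smooth function sampled along a rotation can imitate independent noise for $\ell$ steps only at an amplitude smaller than every power of $1/\ell$. Such weak noise could need far more than $\ell$ steps to have any effect. We construct a hierarchy of signals in which each level makes the next one effective, so that noise of amplitude $a$ acts within time $(\log 1/a)^5$.

Several ingredients come from elsewhere. Independent perturbations of a sampling function at successive scales appear in the work of Chan [Cha] and Chulaevsky [Chu] on Schrödinger operators. Deducing mixing of a realization from its two-point motion follows [DKK]. Our coupling lemma is that of Hairer and Mattingly [HM], and maximal distal tuples are a standard device in topological dynamics.

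### 1.3. Reader's Guide

Section 2 gives the definitions and three elementary estimates. Section 3 builds an *admissible* random system (Definition 2.6) from small perturbations of any smooth map. Section 4 removes the randomness from any admissible system, and can be read independently of Section 3. Section 5 combines the two.

## 2. Forced hybrid dynamics

Throughout, smooth means $C^\infty$, and $M\subset\mathbb R^N$ is a closed submanifold. Its components may have different positive dimensions. Distances are Euclidean. The letters $C,c$ denote positive constants that may change from line to line.

### 2.1. Event maps and clocks

**Definition 2.1.** An **event map** is a Borel map $f\colon M\to M$. It is **quasicontinuous** if, for every $x$ and $\eta>0$, there is a nonempty open set of points $y$ with $|y-x|<\eta$ and $|f(y)-f(x)|<\eta$. It is **directed** to an open set $U$ if, for every $x$ and $\delta>0$, there are points $x=x_0,\dots,x_n\in U$ with $|x_{j+1}-f(x_j)|<\delta$.

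In the language of [CGKS], an event map is a deterministic hybrid system with empty flow sets. The components of $M$ are the modes, and $f$ is the union of the resets. It is quasicontinuous if each reset is continuous and each guard lies in the closure of its interior. Systems with continuous dynamics enter through their Poincaré or time-one maps.

**Definition 2.2.** A **clock with $d$ phases** is a group $\Theta=\mathbb Z/P\times\mathbb T^d$ with a minimal translation $R(j,\theta)=(j+1,\theta+\gamma)$. A **coupling** of $f$ to the clock is a map
$$F(\omega,x)=\bigl(R\omega,\ g_\omega(f(x))\bigr),$$
where $(g_\omega)_{\omega\in\Theta}$ is a smooth family of diffeomorphisms of $M$. It is **$(r,\varepsilon)$-weak** if $(\omega,x)\mapsto g_\omega(x)-x$ has $C^r$ norm less than $\varepsilon$.

Thus $F$ is a perturbation of the independent parallel composition $R\times f$. The **basin** of an invariant probability measure is the set of points whose empirical measures converge to it. The measure is **physical** if its basin has positive volume.

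### 2.2. Kicks

Fix a small $\rho>0$. For compact $Q\subset M$, let $Q^+$ be its closed $\rho$-neighborhood in $\mathbb R^N$, and let $\pi\colon M^+\to M$ be the nearest-point retraction. Let $\mathbb A$ be the vector space of affine maps of $\mathbb R^N$. A small $v\in\mathbb A$, called a **kick**, defines
$$\kappa_v=\mathrm{id}+v,\qquad g_v=\pi\circ\kappa_v|_M .$$
All kicks will be small enough that $g_v$ is a diffeomorphism, $\kappa_v$ is 2-Lipschitz, and $|v(x)|\le\rho/2$ on $M$.

Fix a random $\xi\in\mathbb A$ with $|\xi|<1$ and independent coordinates, each having a smooth density that is positive exactly on an interval around $0$. A random kick has **scale $a$** if it equals $v'+s\xi$, where $s\in[a,1]$ is constant and $v'$ is independent of $\xi$. Total variation distance is normalized to be at most $1$.

**Lemma 2.3.** *Let $v$ have scale $a$, and let $x,y\in M$ with $\delta=|x-y|>0$.*

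1. *The density of $\kappa_vx$ is at most $Ca^{-N}$, and that of $(\kappa_vx,\kappa_vy)$ is at most $Ca^{-2N}\delta^{-N}$.*
2. *The law of $(\kappa_vx,\kappa_vy)$ changes by at most $C\eta/(a\delta)$ in total variation if it is translated by a vector of length $\eta$, or if $x,y$ are moved by at most $\eta$. For $\kappa_vx$ alone, the bound is $C\eta/a$.*

*Proof.* Condition on $v'$. The vector $\kappa_vy-\kappa_vx$ depends only on the linear part of $v$ and has density at most $C(a\delta)^{-N}$. Given the linear part, $\kappa_vx$ has a fixed smooth density, rescaled by $s$ and translated. This proves (1) and the last claim of (2).

Translating the pair by $\eta$ amounts to translating $v$ by $O(\eta/\delta)$. Moving $x,y$ amounts to precomposing $\kappa_v$ with an affine map within $O(\eta/\delta)$ of the identity. Either operation is an affine change of the variable $v$ that is $O(\eta/\delta)$-close to the identity. It therefore changes the law of $v$ by $O(\eta/(a\delta))$. ∎

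We measure the closeness of two points by $V(x,y)=|x-y|^{-1/2}$. Note that $V\ge c$ on $M\times M$.

**Lemma 2.4.** *Let $\Psi\colon Q^+\to\mathbb R^N$ satisfy $\|D\Psi\|\ge\Lambda$ and $\|D^2\Psi\|\le\Lambda L$ everywhere, with $L\ge1$. If $v$ has scale $a$, then for distinct $x,y\in Q$,*
$$\mathbf E\,V(\Psi\kappa_vx,\Psi\kappa_vy)\le Ca^{-2N}\Lambda^{-1/2}\bigl(V(x,y)+L^{1/2}\bigr).$$

*Proof.* Consider a ball or cube $S\subset Q^+$ of diameter $\sigma\le1/(2L)$. There are unit vectors $e,e'$ with $\langle e',\partial_e\Psi\rangle\ge\Lambda/2$ on $S$. Integration along lines parallel to $e$ gives, for every $p$,
$$\frac1{|S|}\int_S|\Psi-p|^{-1/2}\le C(\Lambda\sigma)^{-1/2}.\tag{2.1}$$
Put $\delta=|x-y|$ and $\sigma=\min(\delta,\rho/2,1/(2L))$. Given $\kappa_vx$, the possible values of $\kappa_vy$ are covered by $C(\delta/\sigma)^N$ such balls. Now integrate using the density bound of Lemma 2.3. ∎

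Only the norm of $D\Psi$ matters here, so $\Psi$ may contract or collapse other directions.

**Lemma 2.5** (after [HM]). *Let $b\ge1$ and $0<\beta\le1$. Suppose that each of $J$ Markov kernels $\mathcal K$ satisfies $\mathcal KV\le V/2+b$, and that $\mathcal K(p,\cdot)$ and $\mathcal K(p',\cdot)$ are within $1-\beta$ in total variation whenever $V(p),V(p')\le8b$. Then their composition sends any $p,p'$ to laws within*
$$(1-\beta/6)^J\bigl(1+V(p)+V(p')\bigr).$$

*Proof.* Put $S=\beta(V(p)+V(p'))/(4b)$. Give $(p,p')$ the cost $1+S$ if $p\ne p'$, and $0$ otherwise. Use a maximal coupling at each step. If $S\le2\beta$, the next expected cost is at most $1-\beta/2+S/2$. If $S>2\beta$, it is at most $1+3S/4$. In both cases it is at most $(1-\beta/6)(1+S)$. ∎

### 2.3. Admissible random systems

**Definition 2.6.** A **random system** consists of numbers $a\ge\varepsilon_0>0$ and a probability distribution on finitely many Borel maps $w\colon M\to M$, called **blocks**. A **step** with **offset** $v'$, where $|v'|\le\varepsilon_0$, is the map $w\circ g_{a\xi+v'}$, with $w$ and $\xi$ independent.

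The system is **admissible** if there are disjoint nonempty compact sets $Q_1,\dots,Q_k$, some of them marked **chaotic**, and constants $b\ge1$, $\beta>0$, $\lambda>1$ with the following properties for all fixed offsets.

- **(R1)** Every step maps each $Q_i$ into itself. A step sends each $x\in M$ into $Q=\bigcup Q_i$ with probability at least $\beta$.
- **(R2)** If $Q_i$ is chaotic, each $w\circ\pi$ maps $Q_i^+$ smoothly into $Q_i$. Every composition $\Psi$ of $w\circ\pi$ with $n-1$ subsequent steps satisfies $\|D\Psi\|\ge c\lambda^n$ on $Q_i^+$.
- **(R3)** If $Q_i$ is chaotic, two consecutive independent steps act on unordered pairs of distinct points of $Q_i$ by a kernel satisfying the hypotheses of Lemma 2.5.

In (R3), the same random maps are applied to both points of the pair.

## 3. Sequential composition of perturbations

In this section we construct an admissible system from an arbitrary smooth map $f$. Fix an open neighborhood $\mathcal U$ of the identity in $\mathrm{Diff}^\infty(M)$, consisting of 2-Lipschitz maps.

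We need only one perturbation tool. Small changes of values and first derivatives at finitely many distinct points can be realized by a diffeomorphism $\pi\circ(\mathrm{id}+\text{polynomial})$ near the identity. This holds uniformly for a bounded number of uniformly separated points. If $M$ and $f$ are analytic, the whole section can therefore be read with analytic diffeomorphisms.

### 3.1. Words and distal tuples

A **control system** is given by finitely many smooth maps $f_l$ and an open neighborhood of the identity contained in $\mathcal U$. Its **letters** are the maps $g\circ f_l$ with $g$ in that neighborhood. Its **words** are the nonempty compositions of letters. Let $\Sigma$ be the semigroup of words determined by $f$ and $\mathcal U$.

A semigroup $\Gamma$ of words is **open** if, for each $w\in\Gamma$, we have $gw\in\Gamma$ for all $g$ near the identity. Here $g$ is absorbed into the last letter. Words act diagonally on $M^k$. A **minimal set** is a minimal nonempty compact set $E$ with $\Gamma E\subset E$. Its **core** is $\Gamma E$. Every orbit closure contains a minimal set, and distinct minimal sets are disjoint.

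**Lemma 3.1.** *Let $\Gamma$ be open, and let $E$ be a minimal set of tuples with distinct coordinates. Its core is open in $M^k$. Any tuple whose orbit closure meets $E$ can be carried by a word to any point of the core. For compact $K\subset\Gamma E$, the words carrying points of $E$ to points of $K$ can be chosen uniformly Lipschitz.*

*Proof.* The core is open by the perturbation tool. Let $q=wp_0$ with $p_0\in E$. If the orbit closure of $p$ meets $E$, it contains $E$, so some $w'p$ is arbitrarily close to $p_0$. A small correction $g$, with $gw\in\Gamma$, then gives $gww'p=q$. Further small corrections of this word handle all endpoints near $(p,q)$. Compactness gives the last claim. ∎

Two points are **proximal** if $\inf_w|wx-wy|=0$, and **distal** otherwise. A tuple is distal if its coordinates are pairwise distal. The orbit closure of a distal tuple consists of distal tuples.

**Lemma 3.2.** *In any control system, distal tuples have bounded length.*

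*Proof.* Each minimal subset of $M$ contains a ball of uniform radius, so there are finitely many. In the core of each, choose a point $z$ and a word $W$ fixing it. After a perturbation, $DW(z)$ has no eigenvalue of modulus one. Hence there is $\sigma>0$ such that any $W$-orbit remaining within $\sigma$ of $z$ converges to $z$.

Given a distal pair, carry its first point to some $z$ and iterate $W$. The pair must reach distance at least $\sigma$. Just before the last diffeomorphism of this word, its distance is at least $\sigma/2$. Varying that diffeomorphism shows that every minimal set of distal pairs contains a ball of uniform radius. There are therefore finitely many such sets, and all their pairs have distance at least some $\delta>0$.

The orbit closure of a distal $k$-tuple contains a minimal set. Its projections to pairs are minimal, so its tuples are $\delta$-separated. This bounds $k$. ∎

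In particular, if a distal tuple has maximal length, every point of $M$ is proximal to one of its coordinates.

### 3.2. Contraction or expansion

We next create as many simultaneous sinks as possible. Maximality forces uniform expansion on the remaining regions.

**Lemma 3.3.** *There are a control system $\Sigma'\subset\Sigma$, finitely many closed coordinate balls, and a compact set $X$, all lying in the union of the $\Sigma$-minimal subsets of $M$, such that:*

1. *Every letter of $\Sigma'$ maps each ball into its interior, with Lipschitz constant at most $1/2$ in its chart.*
2. *Every letter maps $X$ into itself. For some $\lambda>1$, words with $n$ letters satisfy $\|Dw\|\ge c\lambda^n$ on $X$.*
3. *Every point is carried into a ball or into $X$ by a word of $\Sigma'$.*

*The set $X$ or the collection of balls may be empty.*

*Proof.* Take a minimal set $E$ of $\Sigma$-distal tuples of maximal length, and a tuple $z=(z_i)$ in its core. Among words fixing $z$, choose $W$ to maximize the cardinality of
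$$I=\{i: DW(z_i)\text{ has spectral radius}<1\}.$$
Choose closed balls $B_i$ about $z_i$ whose product lies in the core. For $i\in I$, use an adapted chart in which $W$ contracts $B_i$.

Each $x\in M$ is proximal to some $z_i$. Bring these two points very close, and then return the tuple to $z$ by the uniformly Lipschitz words of Lemma 3.1. This gives a word fixing $z$ and carrying $x$ into $\operatorname{int}B_i$. By compactness, finitely many such words $w_l$ serve all $x$.

For $i\in I$, choose concentric balls $B_i'\subset B_i$ with $w_l(B_i')\subset B_i$ for every $l$. Take $m$ so large that $W^m(B_i)\subset B_i'$ and each $f_l=W^mw_l$ is $1/4$-Lipschitz on $B_i'$. Put
$$E'=\{t\in E:t_i\in B_i'\text{ for all }i\in I\}.$$
For every $x$, some $f_l(x)$ is a coordinate of a tuple in $E'$. Choose an open neighborhood $\mathcal V$ of the identity so small that the letters $gf_l$, $g\in\mathcal V$, belong to $\Sigma$, satisfy (1) for the balls $B_i'$, and map $E'$ into a compact set $E''\subset E'\cap\Sigma E$. Let $X$ be the set of coordinates $t_j$ with $t\in E''$ and $j\notin I$. It is invariant, and (3) holds.

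Let $w$ have $n$ of these letters, and take such a coordinate $t_j$. Carry $z$ to $t$, apply $w$, and return to $z$, using Lemma 3.1 at both ends. The resulting word has derivative of norm at most $C2^{-n}$ at $z_i$ for $i\in I$, and at most $C\|Dw(t_j)\|$ at $z_j$. Maximality of $I$ gives $\|Dw(t_j)\|\ge c$ for all large $n$. Since shorter words can be extended, this holds for all $n$ after decreasing $c$.

Finally, choose $\lambda>1$ and a smaller neighborhood $\mathcal V'$ with the following property. For every $g\in\mathcal V'$ and $y\in M$, some $\tilde g\in\mathcal V$ has $\tilde g(y)=g(y)$ and $D\tilde g(y)=\lambda^{-1}Dg(y)$. Making this change at every letter along an orbit in $X$ gives $\lambda^{-n}\|Dw\|\ge c$. The maps $f_l$ and the neighborhood $\mathcal V'$ define $\Sigma'$. ∎

### 3.3. Proximal pieces

A minimal set can still contain distal pairs. We pass to a subsemigroup to separate them.

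**Lemma 3.4.** *There are an open semigroup $\Gamma\subset\Sigma'$ and disjoint $\Gamma$-minimal sets $C_1,\dots,C_k\subset M$ such that:*

1. *Every point is carried into the core of some $C_i$ by a word of $\Gamma$.*
2. *Any two points of $C_i$ are $\Gamma$-proximal.*
3. *Each $C_i$ lies in $X$ or in one of the balls of Lemma 3.3.*

*Proof.* Let $E\subset M^k$ be a minimal set of $\Sigma'$-distal tuples of maximal length. For some $\delta>0$, the coordinatewise $\delta$-neighborhood of $f_1(E)$ lies in $E$. Fix finitely many closed balls of diameter less than $\delta$ whose interiors cover $M$. Call a nonempty product $A=\prod A_i\subset E$ a *box* if each $A_i$ is a union of these balls. Boxes exist, and there are finitely many.

For a box $A$ and $w\in\Sigma'$, let $(A\cdot w)_i$ be the union of the balls meeting $f_1w(A_i)$. Then $A\cdot w$ is a box whose interior contains $f_1w(A)$. Choose a box $D$ in a terminal strongly connected component of the finite graph with edges $A\to A\cdot w$. Define
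$$\Gamma=\{w\in\Sigma':w(D_i)\subset\operatorname{int}D_i\text{ for all }i\}.$$
This is an open semigroup. For each box $A$ in the component, fix a word $c_A$ mapping $A$ into $\operatorname{int}D$. Every $w\in\Sigma'$ then has a *completion* $c_{D\cdot w}f_1w\in\Gamma$, and only finitely many words are used to complete.

Fix $z\in D$. Every $x$ is $\Sigma'$-proximal to some $z_i$. If $wx$ is close enough to $wz_i$, the completion of $w$ sends $x$ into $D_i$.

Two points $x,y\in D_i$ cannot be $\Sigma'$-distal. Otherwise, together with the $z_j$ for $j\ne i$, they would form a distal tuple of length $k+1$. Completing words shows that they are $\Gamma$-proximal. So $D_i$ contains exactly one $\Gamma$-minimal set $C_i$. The $D_i$ are disjoint, and Lemma 3.1 gives (1).

Some word carries a point of $C_i$ into $X$ or a contracting ball, and so does its completion. The intersection of $C_i$ with that set is nonempty, compact and invariant. This proves (3). ∎

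**Lemma 3.5.** *Suppose $C_i\subset X$, and let $O$ be its core. For any $W_0\in\Gamma$, there are distinct points $s,s'$ such that a dense set of pairs in $O\times O$ can be mapped onto $\{s,s'\}$ by words $W_0w$ with $w\in\Gamma$.*

*Proof.* Fix $z\in O$. The derivative at $z$ of any word fixing $z$ has spectral radius greater than one. Perturb it on its eventual image so that its nonzero eigenvalues are distinct and have arguments in $\pi\mathbb Q$. Take a power making them positive, and perturb again. We obtain $W\in\Gamma$ fixing $z$, such that $A=DW(z)$ has a simple, strictly dominant eigenvalue $\Lambda>1$.

Use a chart centered at $z$ and a norm with $\|A\|=\Lambda$. Let $e,e^*$ be right and left eigenvectors with $e^*(e)=1$. We have $\|DW(y)\|\le\Lambda(1+C|y|)$. Summing geometric series shows that, on the ball of radius $c\Lambda^{-m}$, the map $W^m$ is $2\Lambda^m$-Lipschitz and
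$$W^m(y)=A^my+O(\Lambda^{2m}|y|^2).$$
Consequently, for small $t$, the sequence $W^m(\Lambda^{-m}te)$ is Cauchy, with limit $p(t)=te+O(t^2)$. Fix a small $t>0$ with $p(t)\in O\setminus\{z\}$. More generally,
$$W^m(\Lambda^{-m}h_m)\to p(t)\quad\text{if }h_m\text{ is bounded and }e^*(h_m)\to t.\tag{3.1}$$
Indeed, with $m'=\lfloor m/2\rfloor$, the first $m-m'$ iterates lead to $\Lambda^{-m'}(te+o(1))$.

Let $(x,y)\in O\times O$. By proximality and Lemma 3.1, there are words $w_n$ ending in $W$ with $w_nx=0$ and $w_ny\to0$. Since $Dw_n(y)\ne0$, we can choose $y_n\to y$ so that $h_n=w_ny_n$ is nonzero and tends to $0$. As all these words end in $W$, they can be composed with diffeomorphisms in a fixed neighborhood of the identity.

A small change of derivative at $0$ arranges $|e^*(h_n)|\ge c|h_n|$. If $e^*(h_n)<0$, apply a diffeomorphism $O(|h_n|)$-close to the identity that sends $h_n$ to $0$. It sends $0$ to $-h_n+o(|h_n|)$. So we may assume that the unordered pair is $\{0,h_n\}$, with $e^*(h_n)\ge c|h_n|$.

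For a fixed large $q$, perturbing each factor of $W^q$ gives words fixing $0$ with derivative $\tau A^q$, for all $\tau\in[1,\Lambda]$. Their second derivatives are uniformly bounded. Choose $\tau_n$ and integers $m_n\to\infty$ with $\tau_n\Lambda^{q+m_n}e^*(h_n)=t$. Apply the corresponding word and then $W^{m_n}$. By (3.1), the resulting pairs converge to $\{z,p(t)\}$.

A last correction sends them exactly to any prescribed pair in a fixed neighborhood of $\{z,p(t)\}$. Since $DW_0\ne0$ on $O$, we can prescribe a pair whose images $s,s'$ under $W_0$ are distinct. ∎

**Theorem 3.6.** *There is an admissible random system whose blocks belong to $\Sigma'$, and remain in $\Sigma'$ when followed by any of its kicks. Each $Q_i$ lies in the union of the $\Sigma$-minimal sets. Each nonchaotic $Q_i$ lies in a contracting ball of Lemma 3.3.*

*Proof.* Fix $W_0\in\Gamma$, put $Q_i=W_0(C_i)$, and mark $Q_i$ chaotic if $C_i\subset X$. Shrink $\rho$ so that $\pi(Q_i^+)$ lies in the core of $C_i$. Choose $a$ so that all $|v|\le2a$ are allowed kicks and satisfy $g_vW_0\in\Gamma$. All blocks will have the form $W_0w$ with $w\in\Gamma$. Invariance of the $Q_i$ and (R2) then follow from Lemma 3.3.

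By Lemma 2.4, the block $W_0^m$, for $m$ large, gives a step satisfying $\mathcal KV\le V/4+b_0$ on every chaotic $Q_i$, with $b_0\ge1$. Any other block satisfies $\mathcal KV\le CV$, with $C$ depending on the block. We may therefore add any finitely many blocks, with small enough positive probabilities, and retain $\mathcal KV\le V/2+b_0$. Two steps then satisfy the drift condition with $b=2b_0$. This constant is fixed before the extra blocks are chosen.

Fix a chaotic $Q_i$, and take $s,s'$ from Lemma 3.5. By Lemma 2.3, there is a neighborhood $S$ of $\{s,s'\}$ such that one step sends any two pairs in $S$ to laws within $1/2$. For distinct $x,y\in Q_i$, the map $v\mapsto(g_vx,g_vy)$ is open. Lemma 3.5 thus supplies a block whose step sends $\{x,y\}$ into $S$ with positive probability. This probability is bounded below for nearby pairs and small offsets. Finitely many blocks serve the compact set $\{V\le8b\}$, which proves (R3) for small $\varepsilon_0$.

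Finally, Lemma 3.4(1) gives, for each $x\in M$, a block sending a neighborhood of $x$ into $Q$. Adding finitely many of these and decreasing $\varepsilon_0$ gives (R1). ∎

## 4. Removing the randomness

Fix an admissible system and $d\in\{1,21\}$. We build a random quasiperiodic sequence of steps and fix its randomness one level at a time. Below, $\ell$ is a large odd fourth power, and constants are independent of $\ell$ and $n$. Set
$$\ell_n=\ell^{2^n},\qquad a_n=\exp(-\ell_n^{1/10}),\qquad r_n=\exp(-\ell_n^{2/9}).$$
Since $1/5<2/9<1/4$, the number $r_n$ is smaller than any fixed power of $a_{n+1}$, and $\exp(-c\ell_n^{1/4})$ is smaller than any fixed power of $r_n$.

### 4.1. The levels

Choose a badly approximable $\alpha\in\mathbb T^d$, so that $\operatorname{dist}(t\alpha,0)\ge ct^{-1/d}$ for $t\ge1$. The translation $T(j,\theta)=(j+1,\theta+\alpha)$ of $\Omega=\mathbb Z/\ell_1\times\mathbb T^d$ is ergodic.

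**Level $0$** consists of independent samples $(w_j,v_j)$ of $(w,a\xi)$, for $j\in\mathbb Z/\ell_1$. For $n\ge1$, **level $n$** is the function
$$u_n(\theta)=a_n\sum_i\chi_{n,i}(\theta)\,\xi_{n,i}.$$
The $\xi_{n,i}$ are further independent copies of $\xi$. The $\chi_{n,i}$ form a smooth partition of unity made of translates of a rescaled bump, with at most $2^d$ nonzero at each point. The mesh is a small constant times $\ell_{n+1}^{-1/d}$, so each support contains at most one of any $\ell_{n+1}$ consecutive points $\theta+t\alpha$. The values of $u_n$ at those points are therefore independent, and each has scale $2^{-d}a_n$.

If $d=21$, we replace each $\chi_{n,i}$ by its Fourier truncation at degree $\ell_n^{0.099}$. Since $2/21<0.099$, the uniform error is at most $\ell_n^{-20}$. This changes the joint law of $\ell_{n+1}$ consecutive values by at most $1/\ell_{n+1}$ in total variation. To see this, select a coefficient of weight at least $2^{-d}$ at each sample point, and condition on all the others. Truncation amounts to an affine change of the $O(\ell_n^2)$ selected coordinates. Each matrix entry changes by $O(\ell_n^{-20})$, and each coordinate moves by $O(\ell_n^{-18})$. Their smooth product density thus changes by $O(\ell_n^{-16})$ in $L^1$.

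In both cases $u=\sum_{n\ge1}u_n$ is smooth, and each of its $C^r$ norms tends to zero as $\ell\to\infty$, uniformly in the coefficients. If $d=21$, it is analytic, because $0.099<1/10$.

Write $\zeta$ for the collection of all levels, and define
$$\Phi_\zeta(j,\theta,x)=\bigl(j+1,\ \theta+\alpha,\ w_j\,g_{v_j+u(\theta)}\,x\bigr).$$
Let $\mathbf P$ be the product of the law of $\zeta$ and Haar measure for $\omega\in\Omega$. It is preserved by $T$, acting on $\omega$ alone. The step at time $t$ is the one read at $T^t\omega$.

Let $\mathcal G_n$ be generated by $\omega$ and the levels up to $n$. Given $\mathcal G_n$, define a law $\mathbf P_n$ on sequences of steps as follows. For every $m>n$, replace the values $u_m(\theta+t\alpha)$ by independent variables with their untruncated distributions. Under $\mathbf P_n$, the steps are independent and their kicks have scale $2^{-d}a_{n+1}$. The construction gives the following comparison.

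> **(4.1)** On any $\ell_{n+2}$ consecutive times, the conditional law of the true steps given $\mathcal G_n$, and the conditional mean of $\mathbf P_{n+1}$ given $\mathcal G_n$, are both within $2/\ell_{n+2}$ of $\mathbf P_n$ in total variation.

**Lemma 4.1.** *There is $b_n=a_{n+1}^{-C}$ such that, on a chaotic $Q_i$, the two-point kernel of any $t$ consecutive steps under $\mathbf P_n$ satisfies $\mathcal KV\le b_nV$. If $t\ge\ell_n$, it also satisfies $\mathcal KV\le V/2+b_n$.*

*Proof.* For a stretch of $q$ steps, condition on all kicks but the first. By (R2) and the chain rule, Lemma 2.4 applies with $\Lambda=c\lambda^q$ and $L=C^q$. For $q=\lceil C\log(1/a_{n+1})\rceil$, it gives $\mathcal KV\le V/2+b'$ with $b'=a_{n+1}^{-C}$. For shorter stretches it gives $\mathcal KV\le b'V$. Hence $t$ steps satisfy
$$\mathcal KV\le2^{-\lfloor t/q\rfloor}b'V+2b'.$$
Both $q$ and $\log b'$ are $O(\ell_n^{1/5})$, and the claims follow. ∎

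### 4.2. Good windows

Let $\Psi_n\colon M^+\to M$ be the composition of the steps at times $0,\dots,\ell_n-1$, with the initial $\kappa_v$ omitted. Call it **good** if:

- **(a)** the set $\{z\in M^+:\Psi_n(z)\notin Q\}$ has volume at most $r_n$;
- **(b)** for each chaotic $Q_i$, the uniform probability measures on any two grid cubes of side $r_n$ in $Q_i^+$ have images within Wasserstein distance $r_n$.

Let $G_n\in\mathcal G_n$ be the event that $\mathbf P_n(\Psi_n\text{ is good})\ge9/10$.

**Lemma 4.2.** *On $G_n$, the steps at times $0,\dots,\ell_n$ have the following properties under $\mathbf P_n$.*

1. *They send each point into $Q$ with probability at least $1/2$.*
2. *They send any two points of a chaotic $Q_i$ to laws within $1/2$ in total variation.*
3. *They do the same for any two pairs in such a $Q_i$ with $V\le8b_n$.*

*Proof.* The first kick, the map $\Psi_n$, and the last kick are independent. By Lemma 2.3, the failure probability in (1) is at most $1/10+Ca_{n+1}^{-N}r_n$.

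For (3), the points of each pair are at least $a_{n+1}^{C}$ apart. By the translation estimate of Lemma 2.3, the law of a pair after the first $\kappa_v$ changes by $o(1)$ when averaged over grid cubes of side $r_n$ in $\mathbb R^{2N}$. The averaged law is a mixture of products of uniform measures on cubes in $Q_i^+$.

If $\Psi_n$ is good, the images of any two such products are within Wasserstein distance $2r_n$. We can therefore couple the two pairs so that, after $\Psi_n$, they are within $\sqrt{r_n}$ of each other with probability at least $9/10-o(1)$. By Lemma 4.1, the first pair then has $V\le50b_n$ with probability at least $9/10$. When both events occur, Lemma 2.3 lets the last kick couple the pairs exactly, with probability $1-o(1)$. The total failure probability is at most $1/5+o(1)$.

The proof of (2) is the same, using the one-point estimates. ∎

The next proposition is the main induction. Good windows at one scale make pairs lose memory, and this produces good windows at the next scale.

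**Proposition 4.3.** *The probability of $G=\bigcap_nG_n$ tends to one as $\ell\to\infty$.*

*Proof.* We first give a criterion for goodness. Suppose the block $w$ at time $0$ is fixed and the steps at times $1,\dots,\ell_m-1$ are independent. Suppose they can be divided into an initial segment with $\mathcal KV\le r_m^{-1}V$, followed by $J\ge\ell_m^{1/4}/2$ further segments. Assume that these satisfy Lemma 2.5 on each chaotic $Q_i$, with a common $b$ and a fixed $\beta$, and that each sends every point into $Q$ with probability at least $\beta$. We claim that $\Psi_m$ is good with probability at least $1-1/\ell_m$.

The expected volume in (a) is at most $C(1-\beta)^J$. For (b), let $\sigma,\sigma'$ be the images under $w\circ\pi$ of the uniform measures on two cubes. By (2.1), the mean of $V$ under each of their four products is at most $Cr_m^{-1/2}$. For a Borel set $S$, let $\Delta_S$ be the difference between the masses that $\Psi_m$ sends into $S$ from the two cubes. Then
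$$\mathbf E\,\Delta_S^2=\int h\;d\bigl((\sigma-\sigma')\otimes(\sigma-\sigma')\bigr),$$
where $h(x,y)$ is the probability that both $x$ and $y$ end in $S$. This function is symmetric, so Lemma 2.5 gives
$$\mathbf E\,\Delta_S^2\le Cr_m^{-2}(1-\beta/6)^J.$$
Let $S$ run over grid cubes of diameter $r_m/2$ meeting $M$. If all $|\Delta_S|\le r_m^{N+2}$, then (b) holds for the two cubes. Markov's inequality and a union bound show that the total failure probability is at most $r_m^{-C}(1-\beta/6)^J\le1/\ell_m$. This proves the claim.

For $m=0$, condition on $\omega$, the offsets and the first block. Level $0$ supplies independent steps, and (R1) and (R3) verify the criterion with segments of length two. Thus $\mathbf P(G_0^c)\le10/\ell$.

Now let $H_n\in\mathcal G_n$ be the event that $(\zeta,T^t\omega)\in G_n$ for at least $\ell_n^{3/2}$ times $t\in[0,\ell_{n+1})$. On $H_n$, select at least $\ell_n^{1/2}/2$ of these times in $[1,\ell_{n+1}-\ell_n-1]$, more than $\ell_n$ apart, and start a segment at each. Lemmas 4.1 and 4.2 verify the criterion under $\mathbf P_n$, with $m=n+1$. By (4.1) and Markov's inequality,
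$$\mathbf P(H_n\setminus G_{n+1})\le20/\ell_{n+1}.$$

An orbit of $T$ visits $G_n\setminus H_n$ fewer than $\ell_n^{3/2}$ times in any interval of length $\ell_{n+1}$, as one sees by considering its first visit. Invariance of $\mathbf P$ gives $\mathbf P(G_n\setminus H_n)\le\ell_n^{-1/2}$. Summing these bounds over $n$ finishes the proof. ∎

### 4.3. Time averages

**Theorem 4.4.** *Let $\nu$ be a finite Borel measure on $M$. For every sufficiently large $\ell$ as above, there is $\zeta$ with the following properties. For each chaotic $Q_i$, the map $\Phi_\zeta$ has an ergodic probability measure $\mu_i$ on $\Omega\times Q_i$. The orbit of $(\mathrm{Haar}\times\nu)$-almost every point enters some $\Omega\times Q_i$, and lies in the basin of $\mu_i$ if that $Q_i$ is chaotic.*

*Proof.* Let $\mathcal Z$ be the set of $\zeta$ for which the section of $G$ has positive Haar measure. It has positive probability. Put $\tau_n=2\ell_n^{3/2}$ and $\epsilon_n=2^{-\ell_n^{1/4}}$. Let $R_n\in\mathcal G_n$ be the event that each half of $[-\tau_n,0)$ contains $\ell_n^{1/4}$ disjoint intervals $[t,t+\ell_n]$ with $(\zeta,T^t\omega)\in G_n$.

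By the ergodic theorem, almost every point of $\mathcal Z\times\Omega$ visits $G$ with positive frequency in both time directions. It therefore lies in $R_n\cap T^{-\tau_n}R_n$ for all large $n$.

*Absorption.* Fix an initial state $x$. On $T^{-\tau_n}R_n$, Lemma 4.2(1) and (4.1) bound the conditional probability of $x_{\tau_n}\notin Q$ by $\epsilon_n+2/\ell_{n+2}$. Hence the orbit enters $Q$ almost surely on $\mathcal Z\times\Omega$.

*The measure.* Fix a chaotic $Q_i$, a point $q\in Q_i$, and a continuous function $\varphi$ on $\Omega\times M$ with $|\varphi|\le1$. Let $\mu_{n,\omega}$ be the $\mathbf P_n$-law at time $0$ of the orbit started at $q$ at time $-\tau_n$. Put $\psi_n=\int\varphi(\omega,\cdot)\,d\mu_{n,\omega}$. Since $\tau_{n+1}\le\ell_{n+2}$, Lemma 4.2(2) and (4.1) give
$$\bigl|\mathbf E[\psi_{n+1}\mid\mathcal G_n]-\psi_n\bigr|\le C/\ell_n\quad\text{on }R_n.\tag{4.2}$$
The martingale part of $(\psi_n)$ has bounded increments, and by (4.2) it is bounded almost surely on $\mathcal Z\times\Omega$. It therefore converges there, and so does $\psi_n$, say to $\psi$. Using a countable dense set of functions $\varphi$, we obtain weak limits $\mu_{n,\omega}\to\mu_\omega$. For each $\zeta$, define
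$$\mu_i=\int\delta_\omega\times\mu_\omega\,d\omega.$$

*Convergence of averages.* Put
$$Y_n(\omega,x)=1_{R_n}1_{Q_i}(x)\bigl(\varphi(\omega,x)-\psi_n\bigr),\qquad A_{n,t}=\frac1t\sum_{s<t}Y_n(T^s\omega,x_s).$$
If $s'-s\ge\tau_n$, then under $\mathbf P_n$ the conditional mean of $Y_n(T^{s'}\omega,x_{s'})$ given $x_s$ is $O(\epsilon_n)$. Indeed, we may assume $(\zeta,T^{s'}\omega)\in R_n$. The first half of $[s'-\tau_n,s')$ brings the orbit into $Q$, up to probability $\epsilon_n$. If it is then in $Q_i$, the second half brings its law within $\epsilon_n$ of $\mu_{n,T^{s'}\omega}$. In any other $Q_j$, the term vanishes.

Consequently, for every initial state and $\ell_{n+1}\le t<\ell_{n+2}$,
$$\mathbf E_nA_{n,t}^2\le C(\tau_n/t+\epsilon_n)\le Ct^{-1/4}.\tag{4.3}$$
By (4.1), the same bound holds for the true steps. Thus $A_{n(t),t}\to0$ almost surely along $t=m^8$.

On $\mathcal Z\times\Omega$, the bounded functions
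$$e_n=\sup_{m\ge n}\bigl(|\psi_m-\psi|+1-1_{R_m}\bigr)$$
decrease to zero. Applying the ergodic theorem to each $e_n$ lets us replace $Y_{n(t)}$ by $1_{Q_i}(\varphi-\psi)$ in these averages. Convergence then holds for all $t$, since consecutive eighth powers have ratio tending to one. So, if the orbit enters $Q_i$, its average of $\varphi$ tends to $\int\psi\,d\omega=\int\varphi\,d\mu_i$. Taking $x=q$ also shows that $\mu_i$ is invariant.

*Ergodicity.* Fix $n$ and put $t=\ell_{n+1}$. For $m\ge n$, let $h_m$ be the $\mathbf P_m$-mean of $A_{n,t}^2$ for the orbit started at $q$ at time $-\tau_m$. By (4.3), $h_n\le Ct^{-1/4}$. Since $\tau_{m+1}+t\le\ell_{m+2}$, the argument for (4.2) gives
$$\mathbf E[h_{m+1}\mid\mathcal G_m]\le h_m+C/\ell_m\quad\text{on }R_m.$$
As $m\to\infty$, the steps in $[0,t)$ under $\mathbf P_m$ converge uniformly on $Q_i$ to the true ones. Hence $h_m\to\int A_{n,t}^2\,d\mu_\omega$ on $\mathcal Z\times\Omega$. Iterating the last inequality, and using $h_m\ge0$, we get
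$$\mathbf E\Bigl[1_{\mathcal Z}\,1_{\bigcap_{m\ge n}R_m}\int A_{n,t}^2\,d\mu_\omega\Bigr]\le Ct^{-1/4}+C/\ell_n.$$
Let $n\to\infty$. Since $e_n\to0$, the Birkhoff limit of $\varphi-\psi$ vanishes $\mu_i$-almost everywhere, for almost every $\zeta\in\mathcal Z$. The Birkhoff limit of $\psi$ is constant because $T$ is ergodic on $\Omega$. Thus $\mu_i$ is ergodic.

For each fixed $x$, all these conclusions hold almost everywhere on $\mathcal Z\times\Omega$. Fubini's theorem supplies the required $\zeta$. ∎

## 5. Parallel composition with a clock

We now return from blocks to single events. Suppose that the blocks are words in letters $g\circ f$, and that each kick can be absorbed into the preceding letter without leaving $\mathcal U$.

Write out the periodic sequence $(w_j)$ letter by letter. Let $P$ be its total length, let $P_j$ be the position at which $w_j$ begins, and put $\gamma=\ell_1\alpha/P$ and $c_j=j\alpha-P_j\gamma$, using a lift of $\alpha$ to $\mathbb R^d$. Absorb each kick into the preceding letter, with the corresponding shift of phase. This defines a coupling $F$ over $\mathbb Z/P\times\mathbb T^d$ for which
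$$(j,\theta,x)\mapsto\bigl(P_j,\ \theta-c_j,\ g_{v_j+u(\theta)}x\bigr)$$
conjugates $\Phi_\zeta$ to the first return of $F$ to the positions $P_j$. The coupling is $(r,\varepsilon)$-weak if $\mathcal U$ is small and $\ell$ is large.

The return time depends only on $j$, so ergodic measures and their basins pass from $\Phi_\zeta$ to $F$. An orbit of $F$ may begin in the middle of a block. To cover an initial measure $\nu$ for $F$, we apply Theorem 4.4 to the sum of its images under the finitely many terminal segments of blocks.

**Theorem 5.1.** *Let $f$ be a quasicontinuous event map and $U\subset M$ a nonempty open set. The following are equivalent.*

1. *The map $f$ is directed to $U$.*
2. *For every $r$, every $\varepsilon>0$ and every finite Borel measure $\nu$ on $M$, there is an $(r,\varepsilon)$-weak coupling to a clock with one phase for which $(\mathrm{Haar}\times\nu)$-almost every orbit enters $\Theta\times U$.*

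*Proof.* Assume (2), and take $\nu$ to be volume. From any $x$, jump to a typical point near $f(x)$ and follow its forced orbit. This is an $\varepsilon$-chain to $U$.

Assume (1). Pick $p\in U$, and let $f'$ equal $p$ on $U$ and $f$ elsewhere. Shrink $\mathcal U$ so that $g(p)\in U$ for all $g\in\mathcal U$. Choose $a,\varepsilon_0,\eta>0$ so that all kicks give maps in $\mathcal U$, and the law of $g_{a\xi+v'}x$ always has the $3\eta$-ball about $x$ in its support.

Given $x$, take a chain $x=x_0,\dots,x_n\in U$ with small jumps. Working backwards, quasicontinuity gives nonempty open sets $O_j$, as near as we wish to $x_j$, and maps $g_j\in\mathcal U$ with $O_n\subset U$ and $g_jf(O_j)\subset O_{j+1}$. The block $f'g_{n-1}f'\cdots g_0f'$ sends $O_0$ to $p$. Take $O_0$ within $\eta$ of $x$. By Lemma 2.3 and compactness, kicks from the closed $\eta$-ball about $x$ land in $O_0$ with probability bounded below.

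Finitely many of these blocks therefore form an admissible system with $Q=\{p\}$ and no chaotic set. Apply Theorem 4.4. The resulting forced orbits of $f$ and $f'$ agree until they enter $U$. ∎

The freedom to choose $\nu$ is what sequential composition requires. It may be the distribution of states delivered by an earlier behavior, even if that distribution is concentrated at an unstable equilibrium, as in the example of [CGKS, §5.2].

**Theorem 5.2.** *Let $f$ be any smooth self-map of a closed manifold $M$, and let $\nu$ be a finite Borel measure on $M$. For every $r$ and $\varepsilon>0$, there is an $(r,\varepsilon)$-weak coupling $F$ of $f$ to a clock with one phase such that:*

1. *The map $F$ has finitely many physical measures, all ergodic. Their basins cover almost every point for $\mathrm{Haar}\times(\mathrm{vol}+\nu)$.*
2. *Each of them is carried by an attracting smooth invariant graph over the clock, or has a positive Lyapunov exponent.*

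*If $f$ is directed to a given open set $U$ with $f(\overline U)\subset U$, the measures can be taken to be supported in $\Theta\times U$. If $M$ and $f$ are real-analytic, all of this holds with a real-analytic coupling to a clock with 21 phases.*

*Proof.* Apply Theorems 3.6 and 4.4, with initial measure $\mathrm{vol}+\nu$ for $F$. In the analytic case, use an analytic embedding and $d=21$.

Each chaotic $Q_i$ gives an ergodic measure, with a positive exponent by (R2). It is physical because each block sends a neighborhood of $Q_i$ into $Q_i$.

Each remaining $Q_i$ lies in a ball that the first return map contracts into its interior. A smooth fiber contraction over an isometry has a unique invariant section, and this section is smooth (the $C^r$ section theorem [HPS]). Every orbit entering the ball converges to the section, on which the dynamics is a minimal translation. Such orbits equidistribute for the lift of Haar measure.

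Almost every orbit is covered by one of these cases, so there are no other physical measures.

For the claim about $U$, choose $\mathcal U$ so that every letter of $\Sigma$ maps $\overline U$ into $U$. Every point is carried into $U$ by a word, so every $\Sigma$-minimal subset of $M$ lies in $\overline U$. Then $Q\subset\overline U$, and the supports lie in $\Theta\times U$. ∎

**Corollary 5.3.** *Let $X$ be a smooth vector field on a closed manifold $M$. For every $r$ and $\varepsilon>0$, there are an integer $P$, an irrational $\gamma$, and a smooth family of vector fields $Y(s,\theta,x)$ of $C^r$ norm less than $\varepsilon$, with $(s,\theta)\in\mathbb R/P\mathbb Z\times\mathbb T$, such that the flow*
$$\dot s=1,\qquad\dot\theta=\gamma,\qquad\dot x=X(x)+Y(s,\theta,x)$$
*has finitely many physical measures. They are ergodic, and their basins cover almost every point.*

*Proof.* Let $\phi_t$ be the flow of $X$, and apply Theorem 5.2 to $f=\phi_1$. Put $g_\omega^\tau=\pi\circ((1-\tau)\,\mathrm{id}+\tau g_\omega)$. Choose a smooth $\chi\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. The isotopy
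$$\phi_{t-1}\circ g_\omega^{\chi(t)}\circ\phi_1,\qquad0\le t\le1,$$
joins the identity to $g_\omega f$. Its generator equals $X$ near both ends, and is $C^r$-close to $X$ if the coupling is weak enough in $C^{r+1}$. These generators fit together to give $X+Y$, and the resulting flow is the suspension of $F$. ∎

## 6. Further Directions

Our construction gives no useful bound on the period $P$, because Section 3 rests on compactness. It also assumes that every state coordinate can be perturbed. Quantitative and underactuated versions would be needed for use on a robot.

We have produced particular couplings. We do not know whether the conclusion of Theorem 5.2 is typical among smooth couplings to a fixed clock, or whether one phase suffices in the analytic case.

Finally, Lemma 3.3 uses dissipative perturbations in an essential way. A volume-preserving substitute would address whether weak smooth quasiperiodic forcing can make every incompressible flow on a closed connected manifold ergodic.
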